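\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Sharp rates for Hausdorff approximation by Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindsey and Younsi characterized the plane sets $S$ which can be approximated, together with their boundaries, by polynomial filled Julia sets. We give a sharp quantitative form of their theorem, with no additional hypothesis on $S$. The least Hausdorff error $e_n(S)$ in degree at most $n$ satisfies $\sum e_n(S)^2/n\le C\diam(S)^2$. Conversely, every nonincreasing sequence with $\sum a_n^2/n<\infty$ is a lower bound for the errors of some Jordan domain. In particular, the worst-case error has exact order $1/\sqrt{\log n}$. For sets with empty interior the order is $1/\sqrt n$, and we find the asymptotic constant.
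\end{abstract}

\maketitle

\section{Introduction}

Lindsey \cite{LIN} showed that every Jordan curve is a Hausdorff limit of polynomial Julia sets. Lindsey and Younsi then determined all the shapes which filled Julia sets can approximate. For a polynomial $P$ of degree at least two, let $\K(P)$ be its filled Julia set and $\J(P)=\partial\K(P)$ its Julia set. With $d$ denoting the Hausdorff distance, put
$$D(S,P):=\max\{d(S,\K(P)),\ d(\partial S,\J(P))\}.$$

\begin{theorem}[Lindsey--Younsi \cite{LY}]\label{thmLY}
A nonempty proper subset $S$ of $\C$ satisfies $\inf_P D(S,P)=0$ exactly when $S$ is bounded and $\C\setminus\inter(S)$ is connected.
\end{theorem}

We call such sets \textit{admissible}. This paper is about how large the degree of $P$ has to be.

The known estimates are mostly expressed through Green's function. For a uniformly perfect compact set $E$ with nonempty interior and connected complement, it is shown in \cite{LY} that a filled Julia set of degree $n$ fits between $E$ and the Green level curve of height $O(\log n/\sqrt n)$. Bia\l as-Cie\.z, Kosek and Stawiska \cite{BKS} lowered this to $O(\log n/n)$ when Green's function is H\"older continuous with exponent at least $1/2$. Under H\"older continuity and the \L ojasiewicz--Siciak condition they also obtained a power rate for $d(E,\K(P))$. Bayraktar \cite{BAY} bounded the error between Green's functions from below, and deduced that it can tend to zero arbitrarily slowly. Rates for lemniscates are studied in \cite{AND,KOS}, and related qualitative results appear in \cite{BP,BEL}.

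These results give no Hausdorff rate common to all admissible sets, or even to all Jordan domains, because a low Green level curve may stay far from part of the boundary. We show that such a rate exists, and we determine it.

For $\epsilon>0$, let $A_S(\epsilon)$ be the area of $\{z:\epsilon/6\le\dist(z,\partial S)<\epsilon\}$. Throughout, $c$ and $C$ denote positive absolute constants which may change from line to line.

\begin{theorem}\label{thmDegree}
Let $S$ be admissible and let $0<\epsilon\le\diam(S)$. If
$$\log n\ge C\left(\frac{\diam(S)}{\epsilon}+\frac{A_S(\epsilon)}{\epsilon^2}\right),$$
then there is a hyperbolic polynomial $P$ of degree $n$ with $D(S,P)<\epsilon$. If $\overline S$ is connected, then $P$ can be chosen so that $\J(P)$ is a quasicircle.
\end{theorem}

Thus degree $\exp(C/\epsilon^2)$ suffices for every admissible subset of the unit disk. One might hope to do much better, since a picture at resolution $\epsilon$ has only about $\epsilon^{-2}$ pixels, and since Julia sets of low degree can be very intricate. Our main result shows that this is impossible.

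\begin{definition}
The \textit{$n$-th approximation error} of an admissible set $S$ is
$$e_n(S):=\inf\{D(S,P):2\le\deg P\le n\}\qquad(n\ge2).$$
\end{definition}

\begin{theorem}\label{thmMain}\leavevmode
\begin{enumerate}[\rm(i)]
\item Every admissible set $S$ satisfies
$$\sum_{n=2}^\infty\frac{e_n(S)^2}{n}\le C\diam(S)^2.$$
\item Conversely, let $a_2\ge a_3\ge\dots\ge0$ satisfy $0<\sum a_n^2/n<\infty$. Then there is a closed Jordan domain $E$ such that
$$\diam(E)^2\le C\sum_{n=2}^\infty\frac{a_n^2}{n}\qquad\text{and}\qquad e_n(E)\ge a_n\quad(n\ge2).$$
\item If moreover $a_{n^2}\ge\eta a_n$ for some $\eta>0$ and all $n$, then $E$ can be chosen so that also $e_n(E)=O(a_n)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{corMain}\leavevmode
\begin{enumerate}[\rm(i)]
\item With the supremum taken over all admissible subsets of $\overline\D$, or only over the closed Jordan domains in $\overline\D$,
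$$\frac{c}{\sqrt{\log n}}\le\sup_S e_n(S)\le\frac{C}{\sqrt{\log n}}\qquad(n\ge2).$$
For each fixed admissible set, $e_n(S)=o(1/\sqrt{\log n})$.
\item Let $1<\alpha<2$. If $S$ is admissible and $\partial S$ can be covered by $O(\epsilon^{-\alpha})$ disks of radius $\epsilon$ as $\epsilon\to0$, then $e_n(S)=O((\log n)^{-1/\alpha})$. For some closed Jordan domain with this covering property, this is the exact order.
\end{enumerate}
\end{corollary}

We do not determine the best constants in Corollary \ref{corMain}(i). The logarithmic rate is caused by having to approximate a set and its boundary at the same time. If only one of the two distances is required to be small, or if $S$ has no interior, the rate is a power of $n$, and here we do obtain the constant.

\begin{theorem}\label{thmEmpty}
Let $S$ range over the nonempty subsets of $\overline\D$, and $P$ over the polynomials with $2\le\deg P\le n$. As $n\to\infty$, each of the quantities
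$$\sup_{\inter(S)=\emptyset}e_n(S),\qquad \sup_S\inf_P d(S,\K(P)),\qquad \sup_S\inf_P d(S,\J(P))$$
is asymptotic to $\kappa/\sqrt n$, where $\kappa=(2\pi/\sqrt{27})^{1/2}$.
\end{theorem}

The upper bound in Theorem \ref{thmDegree} uses the mechanism of \cite{LIN,LY}, in which one set is mapped near an attracting fixed point and another near infinity. To make it uniform, we give up the inclusion $S\subset\K(P)$ and replace $S$ by a set whose complement is easy to reach from infinity. The lower bounds are dynamical. Where Green's function of $\K(P)$ is about $1/\deg P$, the polynomial magnifies a small piece of $\K(P)$ to unit size, and we build sets whose small pieces do not resemble the whole.

Section \ref{secPrelim} collects the tools. In Section \ref{secConstr} we construct the polynomials, and in Section \ref{secUpper} we prove Theorems \ref{thmDegree} and \ref{thmMain}(i). Section \ref{secCorr} contains the basic lower bound for the degree. It is applied in Section \ref{secJordan} to finish the proofs of Theorem \ref{thmMain} and Corollary \ref{corMain}. Theorem \ref{thmEmpty} is proved in Section \ref{secEmpty}.

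\section{Preliminaries}\label{secPrelim}

We write $U_t(A)$ for the open $t$-neighborhood of $A$, and $P^{\circ j}$ for the $j$-th iterate of $P$. Conjugating $P$ by an affine map shows that $e_n(aS+b)=|a|e_n(S)$ for $a\ne0$.

We use the following standard facts, found in \cite{CG,RAN}. The set $\K(P)$ is completely invariant under $P$, and $\K(P^{\circ j})=\K(P)$. Its Green's function $G$ with pole at infinity, extended by zero, is continuous and subharmonic on $\C$, is positive and harmonic off $\K(P)$, and satisfies
\begin{equation}\label{eqFunc}
G\circ P=(\deg P)\,G.
\end{equation}
Every attracting cycle attracts a critical point. The polynomial $P$ is \textit{hyperbolic} if every critical point tends to infinity or to an attracting cycle. In that case the Fatou set is the union of the attracting basins, and if it has exactly two components, then $\J(P)$ is a quasicircle \cite[Theorem VI.2.1]{CG}.

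Harnack's inequality will mostly be used in this form: if $u\ge0$ is harmonic on $\D(z,2t)$ and $|z'-z|\le t$, then $u(z)/3\le u(z')\le3u(z)$.

The first lemma is a version of classical estimates of Leja and Siciak. The polynomials in its proof were applied to Julia sets in \cite{BKS}.

\begin{lemma}\label{lemFekete}
Let $F$ be an infinite compact set with $\diam(F)\le4$, let $m\ge1$ and let $0<\rho\le1$. There is a polynomial $Q$ of degree $m$ with all its zeros in $F$ such that $|Q|\le1$ on $F$, $|Q|\ge\rho/(10m)$ off $U_\rho(F)$, and $|Q|\ge2^m$ off $U_8(F)$.
\end{lemma}

\begin{proof}
Choose $w_0,\dots,w_m\in F$ maximizing $\prod_{i<j}|w_i-w_j|$, and let $\ell_j(z)=\prod_{i\ne j}(z-w_i)/(w_j-w_i)$. By maximality, $|\ell_j|\le1$ on $F$. Number the points so that $\ell_0$ has the leading coefficient of largest modulus, and put $Q=\ell_0$. If $\dist(z,F)\ge\rho$, then
$$1=\Big|\sum_j\ell_j(z)\Big|\le|Q(z)|\sum_j\frac{|z-w_0|}{|z-w_j|}\le(m+1)\Big(1+\frac4\rho\Big)|Q(z)|\le\frac{10m}{\rho}|Q(z)|.$$
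If $\dist(z,F)\ge8$, then each of the $m$ factors of $\ell_0(z)$ has modulus at least $2$.
\end{proof}

The second lemma concerns a grid of closed squares, viewed as a graph in which two squares are adjacent when they share a side. Let $|x-y|_1$ be the graph distance between squares $x$ and $y$. For a family $\mathcal C$ of squares, let $p(\mathcal C)$ be the number of sides shared by a square in $\mathcal C$ and a square not in $\mathcal C$. The proof uses the cycle space method of Tim\'ar \cite{TIM}.

\begin{lemma}\label{lemPath}
Any two squares $x,y$ of a connected family $\mathcal C$ are joined by a path in $\mathcal C$ with at most $|x-y|_1+8p(\mathcal C)$ steps.
\end{lemma}

\begin{proof}
Assume $x\ne y$. Let $\alpha$ be a path from $x$ to $y$ in $\mathcal C$, and let $\beta$ be a shortest such path in the whole grid. Add sets of edges modulo $2$. Then $\alpha+\beta$ is a finite sum of $4$-cycles, each formed by the four squares around a grid point. Write this sum as $Z_1+Z_2$, where $Z_1$ collects the $4$-cycles lying entirely in $\mathcal C$. The edge set $\alpha+Z_1=\beta+Z_2$ has odd degree only at $x$ and $y$, so it contains a path between them. By the first expression, all its edges join squares of $\mathcal C$. By the second, each of its edges lies in $\beta$ or in a $4$-cycle having squares both in and out of $\mathcal C$. There are at most $2p(\mathcal C)$ such $4$-cycles.
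\end{proof}

\section{Construction of the polynomials}\label{secConstr}

In this section, we bound the degree needed to separate two sets by a Julia set in terms of the length of Harnack chains.

\begin{definition}
A \textit{$\rho$-chain of length $l\ge0$} for a compact set $F$ is a sequence $z_0,\dots,z_l$ such that $\dist(z_0,F)\ge8$ and
$$\dist(z_i,F)\ge\rho+2|z_i-z_{i-1}|\qquad(1\le i\le l).$$
We say that the chain \textit{reaches} $z_l$.
\end{definition}

\begin{proposition}\label{propConstr}
Let $0<\rho\le1$ and $L\ge1$. Let $F$ be a compact set containing a closed disk of radius $\rho$, and let $X$ be a finite set, possibly empty, whose points are at mutual distances at least $\rho$. Assume that $\diam(F\cup X)\le4$. Let $Y$ be the set of points outside $U_\rho(X)$ which are reached by a $\rho$-chain for $F$ of length at most $L$.

Then for every $n\ge(200\cdot3^L/\rho)^6$ there is a hyperbolic polynomial $P$ of degree $n$ with
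$$F\cup X\subset\inter(\K(P)),\qquad Y\cap\K(P)=\emptyset.$$
If $F$ is connected and $X$ is empty, then $\J(P)$ is a quasicircle.
\end{proposition}

\begin{proof}
Translate so that $\overline\D(0,\rho)\subset F$. Then $F\cup X\subset\overline\D(0,4)$ and $Y\supset\{|z|\ge12\}$. Put $T=\lceil100\cdot3^L/\rho\rceil$ and $m=T^2$, and take $Q$ from Lemma \ref{lemFekete}. The function $v=\log(10m|Q|/\rho)$ is harmonic off $F$, nonnegative off $U_\rho(F)$, and at least $m\log2$ off $U_8(F)$. Harnack's inequality gives $v(z_i)\ge v(z_{i-1})/3$ along a chain. Hence
$$\log|Q|\ge3^{-L}m\log2-\log(10m/\rho)\ge 60T-3\log T\ge1\qquad\text{on }Y.$$

Comparing areas gives $|X|\le81/\rho^2\le m$. Write $n-|X|=km+j$ with $1\le j\le m$. Since $n\ge T^6$, we have $k\ge T^4-2\ge5m\log T$. The polynomial
$$W(z):=z^jQ(z)^k\prod_{x\in X}(z-x)$$
has degree $n$. With $\omega=48/\rho\le T$, it satisfies
$$|W|\le4^{2m}\ \text{ on }F\cup X,\qquad |W|\ge\rho^{2m}e^k\ge4^{2m}\omega^{2m+1}\ \text{ on }Y.$$
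As $W$ has at most $2m+1$ distinct zeros, $W'/W$ has at most $2m$ zeros in $\C$, so $W$ has at most $2m$ nonzero critical values. Therefore one of the $2m+1$ intervals $[t,\omega t)$, where $t=4^{2m}\omega^i$ and $0\le i\le2m$, contains the modulus of no critical value. For this $t$, put $P=\rho W/(2t)$. Then $|P|\le\rho/2$ on $F\cup X$ and $|P|\ge24$ on $Y$. Each critical value of $P$ has modulus less than $\rho/2$ or at least $24$.

By Schwarz's lemma, $|P(z)|\le|z|/2$ for $|z|\le\rho$. By the maximum principle applied to $z/P(z)$, we have $|P(z)|\ge2|z|$ for $|z|\ge12$. Thus $F\cup X$ lies in the basin of $0$, the set $Y$ lies in the basin of infinity, and every critical point lies in one of these two basins. So $P$ is hyperbolic, and these basins make up its Fatou set.

Finally, suppose that $F$ is connected and $X$ is empty. We argue as in \cite[Section 7]{LY}. The Fatou component $B$ containing $0$ contains $F$, and hence all zeros of $P$. Every component of $P^{-1}(B)$ is mapped onto $B$, so it contains a zero and equals $B$. The basin of $0$ is therefore $B$, and the Fatou set has exactly two components.
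\end{proof}

\section{The universal upper bound}\label{secUpper}

We now apply Proposition \ref{propConstr} to a set $F$ drawn on a grid. Near $\partial S$, the set $F$ consists only of grid lines, in which we open gates along a tree of shortest paths.

\begin{proof}[Proof of Theorem \ref{thmDegree}]
Normalize so that $\diam(S)=1$ and $0\in\partial S$. Put $h=\epsilon/6$, and take the grid of closed squares of side $h$ having $0$ as a corner. Call a square a \textit{collar square} if it meets $U_h(\partial S)$. Any other square lies in $\inter(S)$ or in $\C\setminus\overline S$, and is called \textit{inner} or \textit{outer} accordingly. An inner square never touches an outer one.

The non-inner squares are those which meet $U_h(\C\setminus\inter(S))$. This open set is connected, so they form a connected family. Likewise, if $\overline S$ is connected, then so is the family of non-outer squares, these being the squares which meet $U_h(S)$.

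Call the components of the family of outer squares \textit{lakes}. Exactly one lake is infinite, and it contains all squares meeting $\{|z|>3\}$. Let $b$ be the number of inner or outer squares adjacent to a collar square. Such squares lie in $\{h\le\dist(\cdot,\partial S)<6h\}$, so
\begin{equation}\label{eqPerim}
p(\text{non-inner squares})+\sum_{\text{lakes }\Lambda}p(\Lambda)\le4b\le\frac{4A_S(\epsilon)}{h^2}.
\end{equation}

\textit{The set $F$.} Let $\mathcal H$ be the graph whose vertices are the collar squares and the lakes, two vertices being adjacent if they share a grid side. It is finite and connected. Take the infinite lake as its root. For each other vertex $v$, choose a neighbor which is one step closer to the root, and a side shared by $v$ and that neighbor. Call this side, without its endpoints, the \textit{gate} of $v$. Distinct lakes share no side, so each gate lies on a collar square.

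Let $F_0$ be the union of the inner squares and the boundaries of the collar squares, with all gates removed. Put $\rho=h/8$ and $F=F_0\cup\overline\D(0,\rho)$. Note that $0\in F_0$ and $F\subset U_{3h}(S)\subset\overline\D(0,2)$.

We claim that $F$ is connected if $\overline S$ is. The sides of the non-outer squares then form a connected plane graph. Remove the gates from it one at a time, in order of increasing distance of $v$ from the root. Any other gate on the boundary of $v$ belongs to a vertex farther from the root. So the whole boundary of $v$ is still present when the gate of $v$ is about to be removed. The boundary of a finite union of squares has even degree at each grid point, so this gate lies on a cycle, and removing it preserves connectedness. This proves the claim.

\textit{Chains.} We show next that the center of every non-inner square $x$ is reached by a $\rho$-chain of length at most $C(1/h+b)$. If the center has modulus at least $10$, length zero suffices. Otherwise, fix a square $x_0$ whose center has modulus between $10$ and $11$. By Lemma \ref{lemPath} and \eqref{eqPerim}, a path of at most $C(1/h+b)$ non-inner squares joins $x$ to $x_0$. So the vertex of $\mathcal H$ containing $x$ is within this distance of the root.

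Travel from $x$ to the root through the successive gates, and then on to $x_0$, using Lemma \ref{lemPath} to cross each lake on the way. No lake is visited twice. Two squares of a finite lake $\Lambda$ are at graph distance at most $p(\Lambda)$, so crossing $\Lambda$ takes at most $9p(\Lambda)$ steps. In the infinite lake $\Lambda$ we need at most $C/h+8p(\Lambda)$ steps. By \eqref{eqPerim}, the whole path has at most $C(1/h+b)$ steps.

Each step crosses a gate or a side common to two outer squares. Hence the polygonal line through the centers stays at distance at least $h/2$ from $F_0$, and at least $3h/8$ from $F$. Points spaced $h/8$ apart along it, starting from the center of $x_0$, form the required chain.

If $\dist(z,S)\ge5h$, then $\dist(z,F)\ge2h\ge\rho+\sqrt2h$. So one more step reaches $z$ from the center of its square.

\textit{The error.} Apply Proposition \ref{propConstr} with $X=\emptyset$. For $\log n\ge C(1/h+b)$ it gives a hyperbolic polynomial $P$ of degree $n$ such that $F\subset\inter(\K(P))$ and $\K(P)\subset U_{5h}(S)$, and such that $\K(P)$ contains no center of a collar square. If $\overline S$ is connected, then $\J(P)$ is a quasicircle.

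Each point of $S$ lies in a non-outer square, whose corners belong to $F$. Thus $d(S,\K(P))\le5h$. Each point of $\partial S$ lies in a collar square, which meets $\J(P)$ because its corners are in $\K(P)$ and its center is not. Conversely, a point of $\J(P)$ lies in no inner square. So it lies in a collar square or in $U_{5h}(S)\setminus\overline S$, and in both cases it is within $5h$ of $\partial S$. Hence $D(S,P)\le5h<\epsilon$, and \eqref{eqPerim} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(i)]
Translate so that $0\in\partial S$. The polynomials $\lambda z^2$ with $\lambda\to\infty$ show that $e_n(S)\le\diam(S)$. We may therefore assume that $\diam(S)=1$. Since $\sum_{n=2}^N1/n\le\log N$, Theorem \ref{thmDegree} gives
$$\sum_{n\ge2}\frac{e_n(S)^2}{n}=\int_0^12\epsilon\sum_{n:\,e_n(S)>\epsilon}\frac1n\,d\epsilon\le C\int_0^1\Big(1+\frac{A_S(\epsilon)}{\epsilon}\Big)\,d\epsilon.$$
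A point at distance $t$ from $\partial S$ contributes to $A_S(\epsilon)$ only when $t<\epsilon\le6t$. Since $U_1(\partial S)\subset\D(0,2)$, Fubini's theorem bounds the last integral by $1+4\pi\log6$.
\end{proof}

\section{Corridors}\label{secCorr}

In this section, we show that a long corridor cut into a thin rectangle forces the degree to be exponentially large. Let $R=[-1,1]\times[-r,0]$, where $0<r\le1/10$ is an absolute constant to be chosen.

\begin{definition}
Let $E\subset R$ be a compact set containing the lower half of $R$, and let $0<w\le r$. A \textit{$(w,L)$-corridor} for $E$ is a polygonal arc $\gamma:[0,L]\to R$, traversed with speed $w$ and starting on the real axis, such that
\begin{enumerate}[\rm(i)]
\item its segments are alternately vertical and horizontal, and nonconsecutive segments are at distance at least $40w$ from each other;
\item $U_w(\gamma)\cap E=\emptyset$;
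\item $\D(\gamma(t),11w)\setminus U_w(\gamma)\subset E$ for $20\le t\le L$.
\end{enumerate}
\end{definition}

By (i), at most two segments meet $\D(\gamma(t),20w)$, and
\begin{equation}\label{eqChord}
w|s-t|\le\sqrt2\,|\gamma(s)-\gamma(t)|\qquad\text{whenever }|\gamma(s)-\gamma(t)|<40w.
\end{equation}
Move from $\gamma(t)$ perpendicularly to its segment, away from the second nearby segment if there is one. This gives a point $b_t$ with
$$|b_t-\gamma(t)|=\dist(b_t,\gamma)=3w.$$

\begin{proposition}\label{propCorr}
There are absolute constants $r,\tau\in(0,1/10]$ and $C_0\ge1$ with the following property. If $E$ has a $(w,L)$-corridor and $D(E,P)<\tau w$, then
$$L\le C_0\log\frac{\deg P}{w}.$$
\end{proposition}

\begin{proof}
Put $H=3^{120}$ and $\tau=1/(6H)$. The constant $r$ is chosen in Step 3, and no constant before then depends on it. Replace $P$ by its first iterate whose degree $n$ is at least $150w^{-201}$. This multiplies the degree by at most $150w^{-201}$, so it suffices to prove that $L\le C\log n$. We may assume that $\ell:=\lfloor L/30\rfloor\ge1$. Let $G$ be Green's function of $K=\K(P)$.

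\textit{Step 1: the position of $K$.} We have $K\subset U_{\tau w}(E)$. If $\D(z,2\tau w)\subset E$, then $\D(z,\tau w)$ meets $K$ but not $\J(P)$, so $z\in K$. In particular, the segment $I=[-1+r,1-r]-3ri/4$ satisfies
$$I\subset K\subset U_{2r}(I)\subset\D(0,2).$$
Green's function $g$ of $[-1,1]$ satisfies $\cosh g(z)=(|z-1|+|z+1|)/2\le1+\dist(z,[-1,1])$. Comparison of Green's functions therefore gives
\begin{equation}\label{eqGreen}
\log(|z|/2)\le G(z)\le2\sqrt{\dist(z,I)}.
\end{equation}
Moreover, $G$ is positive and harmonic on $U_{(1-\tau)w}(\gamma)$, while for $t\ge20$,
\begin{equation}\label{eqWall}
G(z)=0\qquad\text{if }z\in\D(\gamma(t),10w)\text{ and }\dist(z,\gamma)\ge(1+2\tau)w.
\end{equation}
In particular, $\D(b_t,w)\subset K$ for $t\ge20$.

\textit{Step 2: Green's function along the corridor.} For $0\le j\le\ell$, put
$$m_j=G(\gamma(30j)),\qquad M_j=\max\{G(z):\dist(z,\gamma([30j,L]))\le2w\}.$$
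Harnack's inequality, applied in steps of length $w/4$, gives
\begin{equation}\label{eqHarn}
G(\gamma(s))\le H\,G(\gamma(t))\qquad(|s-t|\le30).
\end{equation}
By \eqref{eqGreen}, $M_0\le2$ and $G(\gamma(0)+4i)\ge\log2$. Harnack's inequality in the half-plane $\operatorname{Im}z>w/8$ then gives $G(\gamma(0)+iw/4)\ge(w/32)\log2$. One more application, in $\D(\gamma(0),w/2)$, gives $m_0\ge w/150$.

Let $1\le j\le\ell$. We claim that
\begin{equation}\label{eqLocal}
G\le M_{j-1}\quad\text{on }\D(\gamma(s),10w)\qquad(30j-6\le s\le30j).
\end{equation}
Indeed, by \eqref{eqWall} a point of this disk where $G>0$ lies within $2w$ of some $\gamma(s')$. By \eqref{eqChord}, $|s-s'|<17$, so $s'>30(j-1)$.

By the maximum principle, $M_j=G(z)$ for a point $z$ at distance exactly $2w$ from $\gamma([30j,L])$. Since $G(z)>0$, \eqref{eqWall} provides $s$ with $|z-\gamma(s)|<2w$. Necessarily $s<30j$, and $s>30j-6$ by \eqref{eqChord}. The disk $B=\D(z,6w)$ satisfies
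$$\D(b_s,w)\subset B\subset\D(\gamma(s),8w),$$
and $M_j$ is at most the average of $G$ over $B$. As $G$ vanishes on $\D(b_s,w)$, \eqref{eqLocal} yields
\begin{equation}\label{eqDecay}
M_j\le\tfrac{35}{36}M_{j-1}.
\end{equation}

We estimate the same average in a second way. A point of $B$ within $(1-2\tau)w$ of $\gamma$ is within this distance of some $\gamma(s')$ with $|s'-30j|<19$. At such a point $G\le(2/\tau)G(\gamma(s'))\le(2H/\tau)m_j$, by Harnack's inequality in $\D(\gamma(s'),(1-\tau)w)$ and \eqref{eqHarn}. On the rest of $B$, the function $G$ vanishes outside the layer $|\dist(\cdot,\gamma)-w|<2\tau w$. Each of the at most two nearby segments contributes area at most $(96+8\pi)\tau w^2$ to the part of this layer in $B$. So the layer occupies a proportion at most $3\tau$ of $B$, and
$$M_j\le\frac{2H}{\tau}m_j+3\tau M_{j-1}.$$
Since $m_{j-1}\le Hm_j$, it follows that $M_j/m_j\le12H^2+\frac12M_{j-1}/m_{j-1}$. By induction,
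\begin{equation}\label{eqRatio}
\frac{M_j}{m_j}\le24H^2+\frac{300}{2^jw}\qquad(0\le j\le\ell).
\end{equation}

\textit{Step 3: Green's function cannot fall to $1/n$.} Suppose that $M_{\ell-1}\le1/n$, and let $j\le\ell-1$ be the first index with $M_j\le1/n$. Then
$$H^{-j}w/150\le m_j\le1/n\le w^{201}/150.$$
Since $H<2^{200}$, this implies $2^j\ge1/w$. So $j\ge1$, and $M_{j-1}\le25H^2m_{j-1}$ by \eqref{eqRatio}. With $c_0=1/(25H^4)$, we obtain
$$m_{j+1}\ge H^{-2}m_{j-1}\ge c_0M_{j-1}>c_0/n.$$

Put $t=30(j+1)$ and $f(\zeta)=P(\gamma(t)+10w\zeta)$. By \eqref{eqFunc} and \eqref{eqLocal}, we have $G\circ f\le1$ on $\D$ and $G(f(0))>c_0$. Also, $P$ maps $\D(b_t,w)$ into $K$. In view of \eqref{eqGreen}, the holomorphic function $f$ has the following properties:
\begin{enumerate}[\rm(a)]
\item $|f|\le2e$ on $\D$;
\item $\dist(f(0),I)\ge c_0^2/4$;
\item $f(\D(\zeta_0,1/10))\subset U_{2r}(I)$ for some $\zeta_0$ with $|\zeta_0|=3/10$.
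\end{enumerate}
If $r$ is small enough, no holomorphic function on $\D$ has these properties. Otherwise we could let $r\to0$ and use Montel's theorem to extract a limit function. This limit maps a disk into $[-1,1]$, and is therefore constant, yet its value at $0$ is not in $[-1,1]$.

Conditions (a)--(c) involve only $r$ and absolute constants, so we may fix such an $r$ once and for all. Then $M_{\ell-1}>1/n$. By \eqref{eqDecay}, $1/n<2(35/36)^{\ell-1}$, which gives $L\le C\log n$.
\end{proof}

\section{Jordan domains with a prescribed rate}\label{secJordan}

We now cut one corridor of each small dyadic width into $R$. The constants $r,\tau,C_0$ are those of Proposition \ref{propCorr}.

\begin{proof}[Proof of Theorem \ref{thmMain}(ii)]
Put $w_k=2^{-k}$, and let $k_0$ be a large absolute constant to be fixed below. By scaling, we may assume that $\sum a_n^2/n=(\tau w_{k_0+1})^2$. Then $a_2\le\tau w_{k_0}$, and it suffices to find $E\subset R$ with $e_n(E)\ge a_n$. For $k\ge k_0$, define
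$$\lambda_k=\sum_{n:\,a_n>\tau w_{k+1}}\frac1n,\qquad L_k=C_0(\lambda_k+k+1),$$
$$t_k=\Big(\sum_{j\ge k}L_jw_j^2\Big)^{1/2},\qquad x_k=20t_k+400w_k.$$
Interchanging the sums gives $\sum_k\lambda_kw_k^2\le\frac{16}{3}\tau^{-2}\sum_na_n^2/n\le2w_{k_0}^2$. Hence $x_k$ decreases to $0$, and we can fix $k_0$, independently of the sequence, so that $x_{k_0}\le r/4$.

Consider the boxes $B_k=[x_{k+1},x_k]\times[-x_k,0]$, of width
$$\beta_k=20(t_k-t_{k+1})+200w_k.$$
In $B_k$, draw vertical segments from height $-20w_k$ to height $-x_k+20w_k$ at the abscissas $x_{k+1}+(20+40i)w_k$, for $0\le i<\lfloor\beta_k/(40w_k)\rfloor$. Join consecutive ones alternately at the bottom and at the top, beginning at the bottom, and extend the first up to the real axis. The resulting arc has length between $\beta_kx_k/(160w_k)$ and $\beta_kx_k/(40w_k)$. Since
$$\tfrac12L_kw_k^2\le t_k(t_k-t_{k+1})\le L_kw_k^2,$$
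this length is at least $L_kw_k$.

Call $B_k$ \textit{wide} if $t_k-t_{k+1}\ge w_k$, and \textit{narrow} otherwise. In a wide box the arc has length at most $CL_kw_k$, and we let $\gamma_k$ be the whole arc. In a narrow box, we let $\gamma_k$ be its initial part of length $L_kw_k$. Define
$$E:=R\setminus\bigcup_{k\ge k_0}U_{w_k}(\gamma_k).$$
The boundary of $E$ is obtained from $\partial R$ by replacing disjoint segments of the top side with disjoint crosscuts of $R$ which shrink to the origin. So $E$ is a closed Jordan domain. Each $\gamma_k$ is a $(w_k,L)$-corridor for $E$, for some $L\ge L_k$.

Given $n$ with $a_n>0$, choose $k\ge k_0$ with $\tau w_{k+1}<a_n\le\tau w_k$. Then $\lambda_k\ge\sum_{i=2}^n1/i\ge\log(n/2)$, so $L_k>C_0\log(n/w_k)$. By Proposition \ref{propCorr}, $e_n(E)\ge\tau w_k\ge a_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}(iii)]
We keep the same domain $E$, and first prove that for an absolute constant $C_1$,
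\begin{equation}\label{eqUpperE}
e_n(E)\le Cw_k\qquad\text{if }k>k_0\text{ and }\log n\ge C_1L_k.
\end{equation}

Put $w=w_k$ and $\Sigma=\{0\}\cup\bigcup_{j\ge k}B_j$. Every point of $\Sigma$ is within $Cw$ of $\partial E$. This is clear for $0$ and for the wide boxes. The narrow boxes in $\Sigma$ have total width at most $440w$, and the depth of each box equals the abscissa of its right side. So a point of a narrow box is within $Cw$ of the next wide box to its left, or of $0$ if there is none.

Let $Z=\overline{\C\setminus E}\cup\Sigma$, let $F=\{z:\dist(z,Z)\ge w\}$, and let $\rho=w/4$. Then
$$\overline\D(-ri/2,\rho)\subset F\subset E,\qquad E\setminus F\subset U_{Cw}(\partial E).$$
For $z\in Z$ we have $\dist(z,F)\ge w+\dist(z,\C\setminus Z)$. So a $\rho$-chain may arrive at $z$ by any step of length at most $w/4+\frac12\dist(z,\C\setminus Z)$. Consider a closed disk, square or isosceles right triangle contained in $Z$ and of diameter at most $30$. Any two of its points can be linked through its incenter in at most $Ck$ such steps, since the step lengths may increase and then decrease geometrically.

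We use this to reach every point of $Z$. A point of $\overline{\C\setminus R}$ lies in a square of side $20$ contained in that set, and a chain can start at the center of this square. The set $\Sigma$ is the union of the triangle $\{x-iy:0\le y\le x\le x_k\}$, which meets the real axis, and of the squares $[x_{j+1},x_j]\times[-x_j,-x_{j+1}]$, $j\ge k$, which meet the triangle. Any other point of $Z$ lies in a disk $\overline\D(\gamma_j(t),w_j)$ with $j<k$, whose center is linked to $\gamma_j(0)$ by at most $CL_j$ steps along $\gamma_j$. As $k\le L_k$ and $L_j\le L_k$, each point of $Z$ is reached by a $\rho$-chain of length at most $CL_k$.

Let $X$ be a maximal subset of $\partial E$ with mutual distances at least $w$. For $\log n\ge C_1L_k$, Proposition \ref{propConstr} gives $P$ of degree $n$ with
$$F\cup X\subset\inter(\K(P)),\qquad\K(P)\subset E\cup U_\rho(X).$$
It follows that $d(E,\K(P))\le Cw$ and $\J(P)\subset U_{Cw}(\partial E)$. For $x\in X$, the circle $|z-x|=w/2$ meets $\C\setminus E$ and avoids $U_\rho(X)$. It thus contains a point outside $\K(P)$, so $\dist(x,\J(P))\le w/2$. This proves \eqref{eqUpperE}.

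Now let $n$ be large, and put $q=\lceil n^c\rceil$ with $c=1/(4C_0C_1)$. Let $k$ be the largest integer with $\tau w_{k+1}\ge\max(a_q,1/q)$. Then $k>k_0$, $\lambda_k\le\log q$ and $k+1\le2\log q$. Hence $C_1L_k\le\log n$, and \eqref{eqUpperE} gives
$$e_n(E)\le C\max(a_q,1/q).$$
Iterating the hypothesis $a_{n^2}\ge\eta a_n$ shows that $a_q=O(a_n)$, and that $a_n$ decays no faster than a power of $\log n$. So $1/q=O(a_n)$ as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corMain}]
Since $e_n(S)$ is nonincreasing, we have
$$e_n(S)^2\log n\le C\sum_{\sqrt n<j\le n}\frac{e_j(S)^2}{j}.$$
Both upper estimates in (i) now follow from Theorem \ref{thmMain}(i). For the lower estimate, apply Theorem \ref{thmMain}(ii) with $a_j=1$ for $j\le n$ and $a_j=0$ for $j>n$, and rescale.

In (ii), we have $A_S(\epsilon)=O(\epsilon^{2-\alpha})$, so Theorem \ref{thmDegree} gives the upper bound. For sharpness, take the domain $E$ constructed above from a multiple of $a_n=(\log n)^{-1/\alpha}$. By Theorem \ref{thmMain}, $e_n(E)$ has exactly this order. Here $L_k=O(2^{k\alpha})$ and $x_k^2=O(2^{k(\alpha-2)})$. Cover separately $\partial R$, the boundaries of the corridors of index $j<k$, and the boxes of index $j\ge k$. This takes
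$$O\Big(2^k+\sum_{j<k}L_j2^{k-j}+4^kx_k^2\Big)=O(2^{k\alpha})$$
disks of radius $2^{-k}$, as required.
\end{proof}

\section{Sets with empty interior}\label{secEmpty}

In this section, we prove Theorem \ref{thmEmpty}. The constant comes from Kershner's theorem \cite{KER}: the least number of disks of radius $\epsilon$ covering a fixed disk or square of area $A$ is asymptotic to $2A/(\sqrt{27}\,\epsilon^2)$ as $\epsilon\to0$.

We first describe the nearly extremal sets. Fix an integer $M\ge10$, and let $\epsilon>0$ be small. In the grid of side $M\epsilon$ with a corner at $0$, call the squares contained in $\overline\D$ \textit{cells}. Their number is $N\sim\pi/(M\epsilon)^2$. Their union $\Sigma$ and the union $\Gamma$ of their boundaries are connected. The \textit{block} of a cell is the concentric square of side $(M-6)\epsilon$. Let $S$ be a finite subset of the union of the blocks such that $U_{\epsilon/M}(S)$ contains every block.

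Say that $P$ is \textit{close to $S$} if $S\subset U_\epsilon(\K(P))$ and $\K(P)$ lies in the $\epsilon$-neighborhood of the union of the blocks. This holds if $d(S,\K(P))<\epsilon$. It also holds if $d(S,\J(P))<\epsilon$, because that neighborhood has connected complement.

If $P$ is close to $S$, then so are its iterates. Moreover, $\K(P)$ lies in $\Sigma$, meets every cell, and avoids $U_{2\epsilon}(\Gamma)$. In particular $|P|\le1$ on $\K(P)$, and $d(\K(P),\overline\D)\le CM\epsilon$.

\begin{lemma}\label{lemZeros}
Let $\epsilon$ be sufficiently small, depending on $M$. If $P$ is close to $S$, then $|P|>1$ on $V:=\overline{U_\epsilon(\Gamma)}$, and $P$ has a zero in every cell.
\end{lemma}

\begin{proof}
Let $Q_0$ be the closed square of side $1$ centered at $0$. Put $A=U_{2/M}(\partial Q_0)$ and $A'=\overline{U_{1/M}(\partial Q_0)}$. Suppose that $f$ is holomorphic on $Q_0\cup A$, with
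\begin{equation}\label{eqModel}
|f|>1\ \text{ on }A,\qquad\min_{Q_0}|f|\le1.
\end{equation}
By the minimum principle, $f$ has a zero in $Q_0$. By the argument principle, $|f'/f|\ge\pi/2$ somewhere on $\partial Q_0$. The gradient estimate for the positive harmonic function $\log|f|$ gives $\log|f|\ge1/M$ at that point. Harnack's inequality now provides $\beta=\beta(M)>1$ such that \eqref{eqModel} implies $|f|>\beta$ on $A'$.

We claim that for small $\epsilon$, no polynomial close to $S$ takes a value of modulus $\beta$ on $V$. Otherwise there are $\epsilon_k\to0$, corresponding polynomials $P_k$, and cell centers $c_k$ such that $f_k(\zeta)=P_k(c_k+M\epsilon_k\zeta)$ has modulus $\beta$ somewhere on $A'$. On $A$, the function $f_k$ omits the set $\K(P_k)$, and these sets converge to $\overline\D$. By Montel's theorem and the maximum principle, a subsequence converges locally uniformly on $Q_0\cup A$ to a holomorphic function $f$. We have $|f|=\beta$ somewhere on $A'$ and $\min_{Q_0}|f|\le1$, so $f$ is not constant. By Hurwitz's theorem, $f$ omits $\overline\D$ on $A$. Thus \eqref{eqModel} holds, contrary to the choice of $\beta$. This proves the claim.

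Since $V$ is connected, each iterate of $P$ has modulus either less than $\beta$ throughout $V$ or greater than $\beta$ throughout $V$. The points of $V$ escape, so the second alternative holds for high iterates. Suppose that the first holds for $P$. Then there is $j\ge1$ with $|P^{\circ j}|<\beta<|P^{\circ(j+1)}|$ on $V$. By the maximum principle, $|P|$ and $|P^{\circ j}|$ are less than $\beta$ on $\Sigma$. Hence $P^{\circ j}(\Gamma)\cap\Sigma=\emptyset$.

Let $Q$ be a cell containing $0$. Its image under $P^{\circ j}$ meets $\K(P)\subset\Sigma$, while the image of $\partial Q$ avoids the connected set $\Sigma$. So $P^{\circ j}(Q)\supset\Sigma$. But $|P^{\circ j}|<\beta$ on $\Sigma\supset\D(0,1/2)$, so Cauchy's estimate gives $\diam P^{\circ j}(Q)\le C\beta M\epsilon$. For small $\epsilon$ this is a contradiction.

Therefore $|P|>\beta$ on $V$. Each cell contains a point where $|P|\le1$, so it contains a zero by the minimum principle.
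\end{proof}

The next lemma shows that in most cells, $\K(P)$ is concentrated near the zeros of $P$. Its proof borrows the argument by which quadratic growth gives porosity of the free boundary in the obstacle problem; see \cite{KKPS}.

\begin{lemma}\label{lemDust}
Let $\epsilon$ be sufficiently small, depending on $M$, and let $P$ be close to $S$ with $\deg P\le2/\epsilon^2$. Then for all but at most $2N/M$ cells $Q$, every point of $\K(P)\cap Q$ is within $\epsilon/M$ of a zero of $P$ in $Q$.
\end{lemma}

\begin{proof}
We work in the variable $\zeta=z/(M\epsilon)$, in which the cells have side $1$. Put $f(\zeta)=P(M\epsilon\zeta)$, $u=\log^+|f|$ and $\mu=\Delta u/(2\pi)$. The total mass of $\mu$ is $\deg P\le M^2N$. By Lemma \ref{lemZeros}, $u=\log|f|$ near the boundary of each cell $Q$. So $\mu(Q)$ is the number of zeros of $f$ in $Q$, and $\mu(Q)\ge1$.

Put $\Lambda=9\pi M^3$. Call a cell with center $a$ \textit{crowded} if $\mu(\D(a,t))>\Lambda t^2$ for some $t\ge1$. By the Vitali covering lemma, the number of crowded cells is at most $9\pi M^2N/\Lambda=N/M$.

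Put $T=\Lambda\log(2M^2)$. Call a cell $Q$ \textit{low} if it is not crowded and $\min_{\partial Q}u\le T$. By Harnack's inequality and the maximum principle, $u$ is bounded on a low cell by a constant depending only on $M$. Jensen's formula then bounds the mean of $u$ over the circle of radius $t$ about its center $a$ by a multiple of $1+t^2$. As $u$ is nonnegative and subharmonic, $u(\zeta)$ is at most three times this mean for $t=2|\zeta-a|$. So there is $B=B(M)$ such that, for the center $a$ of any low cell,
\begin{equation}\label{eqQuad}
u(\zeta)\le B(1+|\zeta-a|^2)\qquad(\zeta\in\C).
\end{equation}

Fix an integer $q\ge24$ with $q^2>192B$. Let $W$ be a square of side $s=q^i$, $i\ge1$, which is a union of cells. For $4\le t\le s/4$, the concentric disk of radius $t$ contains at least $\pi(t-\sqrt2)^2\ge t^2$ cells, so it has mass at least $t^2$. By Jensen's formula, some $\zeta\in W$ satisfies
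$$u(\zeta)\ge\int_4^{s/4}t\,dt\ge s^2/64>3B(s/q)^2.$$
Divide $W$ into $q^2$ equal squares. By \eqref{eqQuad}, the one containing $\zeta$ contains no low cell. By induction on $i$, the proportion of low cells in $W$ is at most $(1-q^{-2})^i$. For fixed $i$, all but $o(N)$ cells can be grouped into such squares as $\epsilon\to0$. So for small $\epsilon$ there are at most $N/M$ low cells.

Finally, let $Q$ be neither crowded nor low. It contains $k\le\Lambda$ zeros $\zeta_1,\dots,\zeta_k$ of $f$, and $|f|>e^T$ on $\partial Q$. By the minimum principle, $|f(\zeta)|\ge e^T2^{-k}\prod_i|\zeta-\zeta_i|$ on $Q$. Thus at a point of $Q$ where $|f|\le1$, we have $\min_i|\zeta-\zeta_i|\le2e^{-T/\Lambda}=M^{-2}$. In the variable $z$, this distance is $\epsilon/M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEmpty}]
For the upper bounds, let $\theta>\kappa$ and $\epsilon=\theta/\sqrt n$. By Kershner's theorem, for large $n$ the disk $\overline\D$ is covered by at most $n$ disks of radius $\epsilon$. Given a nonempty $S\subset\overline\D$, let $X$ be the set of centers of those disks which meet $S$, so that $d(S,X)\le\epsilon$. List $X$ as $x_1,\dots,x_n$, with repetitions if necessary, and put
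$$P(z)=x_1+\lambda\prod_{j=1}^n(z-x_j).$$
Then $X\subset\K(P)$, and all points outside any given neighborhood of $X$ escape once $\lambda$ is large. Hence both $\K(P)$ and $\J(P)$ tend to $X$ as $\lambda\to\infty$. Since $\partial S=\overline S$ when $S$ has empty interior, all three quantities are at most $\epsilon$.

For the lower bounds, let $0<\theta<\kappa$ and $\epsilon=\theta/\sqrt n$, and take the finite set $S$ constructed above. Suppose that $n$ is large and that some $P$ of degree at most $n$ is close to $S$. As $\kappa^2<2$, Lemma \ref{lemDust} applies. In each cell that is not exceptional, the disks of radius $(1+2/M)\epsilon$ about the zeros of $P$ in that cell cover its block. By Kershner's theorem, such a cell contains at least $(2/\sqrt{27}-\eta_M)M^2$ zeros, where $\eta_M\to0$ as $M\to\infty$. Therefore
$$n\ge\Big(1-\frac2M\Big)\Big(\frac2{\sqrt{27}}-\eta_M\Big)M^2N=\Big(1-\frac2M\Big)\frac{\kappa^2-\pi\eta_M+o(1)}{\theta^2}\,n.$$
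If $M$ is fixed large enough, this fails for all large $n$. So every $P$ of degree at most $n$ has $d(S,\K(P))\ge\epsilon$ and $d(S,\J(P))\ge\epsilon$, and all three quantities are at least $\theta/\sqrt n$.
\end{proof}

\end{document}
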